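\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The time of bootstrap percolation beyond dense initial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time $T$ that $r$-neighbour bootstrap percolation takes to infect the torus $(\Z/n\Z)^d$, where $2\leq r\leq d$ and sites are initially infected with probability $p$. For all $p$ bounded away from $0$, we determine $T$ up to an additive error that is bounded in probability. In this range we prove that $T$ is concentrated on two consecutive values whenever $r<d$, while for $r=d$ this holds if and only if $p\to1$. Bollob\'as, Smith and Uzzell proved two-point concentration when $1-p$ is smaller than every power of $1/\log n$. We also show that the resulting asymptotic formula for $T$ persists as $p\to0$, and find the sharp threshold at which it breaks down.
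\end{abstract}

\maketitle

\section{Introduction}

The \emph{$r$-neighbour bootstrap process} on a graph starts from a set $A=A_0$ of infected vertices, or \emph{sites}, and evolves by the rule
\[
A_{t+1}=A_t\cup\{v : v\text{ has at least $r$ neighbours in }A_t\}.
\]
It originates in the work of Chalupa, Leath and Reich \cite{CLR} on magnetic systems. We run the process on the torus $(\Z/n\Z)^d$, placing each site in $A$ independently with probability $p=1-q\in(0,1)$. Our subject is the \emph{percolation time} $T$, the least $t$ for which $A_t$ is the whole torus. Throughout, $2\leq r\leq d$ are fixed and
\[
k=d-r+1.
\]

It is known how large $p$ must be for the infection to spread everywhere. Following work of Aizenman and Lebowitz \cite{AL}, Cerf and Cirillo \cite{CC}, Cerf and Manzo \cite{CM}, Holroyd \cite{Hol}, and Balogh, Bollob\'as and Morris \cite{BBM}, it was shown by Balogh, Bollob\'as, Duminil-Copin and Morris \cite{BBDM} that the critical probability on $[n]^d$ is $((\lambda+o(1))/\log_{(r-1)}n)^k$. Here $\lambda=\lambda(d,r)>0$ is an explicit constant and $\log_{(j)}$ is the $j$-times iterated logarithm.

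Much less is known about $T$. The simplest obstacle to fast percolation is an uninfected copy of
\[
W_t=\{x\in\Z^d : \|x\|\leq t,\ x_{k+1},\dots,x_d\in\{0,1\}\},
\]
where $\|\cdot\|$ is the $\ell_1$ norm. Such a copy keeps its centre uninfected at time $t$. We write
\[
m(t)=|W_t|=\frac{2^d}{k!}\,t^k+O(t^{k-1}).
\]
Bollob\'as, Smith and Uzzell \cite{BSU}, extending their work with Holmgren \cite{BHSU} on the case $r=d$, proved that if $t=o((\log n/\log\log n)^{1/k})$ and $\omega\to\infty$, then
\begin{equation}\label{eq:BSU}
\P(T\leq t)\to
\begin{cases}
1&\text{if } q\leq (n^{-d}/\omega)^{1/m(t)},\\
0&\text{if } q\geq (n^{-d}\omega)^{1/m(t)}.
\end{cases}
\end{equation}
They deduced that $T$ is concentrated on at most two values. Their restriction on $t$ corresponds to $q$ being smaller than every power of $1/\log n$.

For smaller $p$ there are two results. Balister, Bollob\'as and Smith \cite{BBS} treated the grid $[n]^2$ with $r=2$. They found $T$ up to a factor $1+o(1)$ when $q=n^{-o(1)}$ and $\liminf p\log\log n>2\lambda$, and up to a constant factor for smaller supercritical $p$. Zhu \cite{Zhu} found $T$ up to a constant factor when $r=d$, $q=n^{-o(1)}$ and $p\geq C/\log_{(d)}n$. We know of no result for $r<d$ outside the range of \cite{BSU}.

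Our first two theorems cover every $p$ that is bounded away from $0$.

\begin{theorem}\label{th:main}
For every $p_0>0$ there exist $c,C>0$ such that if $p\geq p_0$, $n\geq3$ and $0\leq t\leq n/5$, then
\[
\exp\Big(-e^{C(t+1)^{k-1}}n^dq^{m(t)}\Big)\leq\P(T\leq t)\leq\exp\big(-cn^dq^{m(t)}\big).
\]
\end{theorem}

For $r=d$ this says that $-\log\P(T\leq t)=\Theta(n^dq^{m(t)})$, so \eqref{eq:BSU} holds for all $t=O(\log n)$. For $r<d$ it gives \eqref{eq:BSU} for all $t=O((\log n)^{1/k})$, provided that in the first line $\log\omega$ exceeds a large multiple of $t^{k-1}$. Some such proviso is necessary. We shall see that for $r<d$ the statement \eqref{eq:BSU} is false once $t$ is a large multiple of $(\log n/\log\log n)^{1/k}$, and that for fixed $p$ the exponent $t^{k-1}$ is of the right order. Two-point concentration nevertheless survives.

\begin{theorem}\label{th:conc}
Let $p=p(n)$ be bounded away from $0$, and let $t_*$ be the least $t\geq0$ with $n^dq^{m(t)}\leq1$.
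\begin{enumerate}
\item The sequence $T-t_*$ is bounded in probability.
\item If $r<d$, or if $q\to0$, then there is $t=t(n)$ such that $T\in\{t,t+1\}$ with high probability. When $q\to0$ one may take the least $t\geq 0$ with $n^dq^{(m(t)+m(t+1))/2}\leq1$.
\item If $r=d$ and $q$ is bounded away from $0$, then no interval of bounded length contains $T$ with high probability.
\end{enumerate}
\end{theorem}

The next two theorems allow $p\to0$. Put
\[
\lambda^*=\begin{cases}d(d-1)\lambda&\text{if }r=2,\\ \lambda&\text{if }r\geq3.\end{cases}
\]

\begin{theorem}\label{th:asym}
If $q=n^{-o(1)}$ and $\liminf p^{1/k}\log_{(r)}n>\lambda^*$, then with high probability
\begin{equation}\label{eq:formula}
T=(1+o(1))\left(\frac{d\cdot k!\,\log n}{2^d\log(1/q)}\right)^{1/k}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:sparse}
If $\liminf p^{1/k}\log_{(r-1)}n>\lambda$ and $\limsup p^{1/k}\log_{(r)}n\leq\lambda^*$, then with high probability
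\begin{align*}
\log T&=(\lambda+o(1))p^{-1/k}+\tfrac1d\log\log n&&\text{if }r=2,\\
\log_{(r-1)}T&=(\lambda+o(1))p^{-1/k}&&\text{if }r\geq3.
\end{align*}
\end{theorem}

The first hypothesis of Theorem \ref{th:sparse} says only that $p$ is supercritical. If the second holds with strict inequality, then the conclusion shows that $T$ exceeds the right-hand side of \eqref{eq:formula} by an unbounded factor. So the constant $\lambda^*$ in Theorem \ref{th:asym} is best possible for all $d$ and $r$. For $d=r=2$, Theorems \ref{th:asym} and \ref{th:sparse} are essentially contained in \cite{BBS}, where the second is proved in a sharper form.

Some questions remain open. We prove two-point concentration only for $p$ bounded away from $0$. Unless $q\to0$, we locate the two values only to within $O(1)$, and we do not compute their limiting probabilities, as \cite{BSU} does in its range.

We now describe the proofs. Everything rests on estimates for
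\[
\rho(t)=\P(0\notin A_t)\quad\text{in }\Z^d.
\]
In \cite{BHSU,BSU} this is estimated by listing the near-minimal sets that keep the origin uninfected. Each extra site costs a power of $t$, so $q$ has to be very small. We use three other ingredients.

The first is a doubling inequality, which shows that a large cube of side $L$ fails to fill with probability $q^{L^k}$, up to a polynomial factor. Rescaling arguments and exponential decay rates for this problem go back to Schonmann, Mountford and Andjel \cite{Sch,Mou,And,AMS}. Doubling inequalities for $r=d$ appear in \cite{BBS,Zhu}, and the separate treatment of the edges of a cube comes from \cite{BBS}.

The second is to slice $\Z^d$ into cones, as in the proof of the extremal theorem of \cite{BSU}, but to apply the slicing to probabilities in place of cardinalities. This reduces the problem to the case $r=d$, at a constant cost for each of $O(t^{k-1})$ slices.

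That cost is as large as the effect of changing $t$ by one, so two-point concentration needs a third ingredient. We regard one step of the dynamics as an enhancement of the initial set, in the sense of Aizenman and Grimmett \cite{AG}, and prove directly that $\rho(t+1)\leq e^{-ct^{k-1}}\rho(t)$ when $r<d$.

Section \ref{se:prelim} contains notation and two combinatorial lemmas. The three ingredients occupy Sections \ref{se:cubes}, \ref{se:cones} and \ref{se:step}. We prove Theorems \ref{th:main}--\ref{th:asym} in Section \ref{se:main} and Theorem \ref{th:sparse} in Section \ref{se:sparse}.

\section{Combinatorial preliminaries}\label{se:prelim}

We work in $\Z^d$ until Section \ref{se:main}. Let $\N=\{0,1,\dots\}$ and $B_t=\{x:\|x\|\leq t\}$. A set is \emph{empty} if it is disjoint from $A$. The positive constants $c$ and $C$ may change from line to line. Unless we say otherwise, they depend only on $d$ and, where it is present, on $p_0$. Each site of $W_{t-1}$ has exactly $r-1$ neighbours outside $W_t$. By induction, if $W_t$ is empty then $0\notin A_t$, so
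\begin{equation}\label{eq:trivial}
\rho(t)\geq q^{m(t)}.
\end{equation}

For $x\in R\subset\Z^d$, let $\tau_R(x)\in\N\cup\{\infty\}$ be the infection time of $x$ in the process on the subgraph induced by $R$, started from $A\cap R$. The following facts are immediate.
\begin{itemize}
\item[(a)] If $x\in R\subset R'$, then $\tau_R(x)\geq\tau_{R'}(x)$.
\item[(b)] If $\tau_R(x)>s\geq1$, then at most $r-1$ neighbours $y\in R$ of $x$ have $\tau_R(y)\leq s-1$.
\item[(c)] The event $\{\tau_R(x)>t\}$ depends only on the sites of $R\cap(x+B_t)$. If $R$ is finite, then every finite value of $\tau_R$ is at most $|R|$.
\end{itemize}
For a box $Q$, let $U(Q)=\{x\in Q:\tau_Q(x)=\infty\}$. We call $Q$ \emph{good} if $U(Q)=\emptyset$, and \emph{bad} otherwise. Let $\eta(\ell)$ be the probability that a cube of side $\ell$ is bad. The \emph{tiles} of side $\ell$ are the cubes $Q_v=\ell v+[0,\ell)^d$ with $v\in\N^d$.

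Our basic regions are the \emph{cones} $R_{d,f}=\Z^f\times\N^{d-f}$, for $0\leq f\leq d$. We shall vary the dimension while keeping $r$ fixed. Given $R=R_{d,f}$ and $t$, we follow \cite{BHSU,BSU} in calling $x\in R\cap B_t$ \emph{protected} if $\tau_R(x)>t-\|x\|$. Protected sites are not in $A$. By (b), a protected site $x$ with $\|x\|<t$ has at most $r-1$ unprotected neighbours of norm $\|x\|+1$ in $R$.

Let $E_{d,f}(t)$ be the event that the origin is protected, so that $\rho(t)=\P(E_{d,d}(t))$. If $z$ is protected and $R'\subset R$ is a congruent copy of $R_{d',f'}$ with apex $z$, then by (a) the corresponding copy of $E_{d',f'}(t-\|z\|)$ occurs in $R'$. Events in disjoint copies are independent.

For $d\geq r-1$ and $t\in\Z$, let $\mu_{d,f}(t)$ be the coefficient of $X^t$ in $(1+X)^f(1-X)^{-(d-r+2)}$. For $d\geq r$ we have $\mu_{d,d}(t)=m(t)$, and
\begin{equation}\label{eq:mu}
\mu_{d,f}(t)=\mu_{d,f-1}(t)+\mu_{d,f-1}(t-1)=\mu_{d,f}(t-1)+\mu_{d-1,f}(t)
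\end{equation}
whenever the terms are defined. Also $m(t)-m(t-1)=\Theta((t+1)^{k-1})$ for $t\geq0$.

The first lemma finds many tiles meeting a set that spreads in $j$ directions.

\begin{lemma}\label{le:fan}
Let $0\leq j\leq d$, $\ell\geq1$, $N\geq0$ and $M=\binom{N+j}{j}$. There is a list of at most $d^M$ families, called \emph{fans}, with the following properties.
\begin{enumerate}
\item Each fan consists of $M$ disjoint sets $v+\N^I\subset\N^d$, with $I\subset[d]$, $|I|=d-j$ and $\|v\|\leq N$. We call the tiles $Q_v$ its \emph{apex tiles}.
\item Suppose that $0\in Y\subset\N^d$, and that each $y\in Y$ with $\|y\|<\ell(N+d)$ has at least $j$ neighbours $y+e_i$ in $Y$. Then there is a fan all of whose apex tiles meet $Y$.
\end{enumerate}
\end{lemma}

Note that all sites of an apex tile have norm less than $\ell(N+d)$.

\begin{proof}
Let $V=\{v:Q_v\cap Y\neq\emptyset\}$. If $v\in V$ and $\|v\|<N$, choose $y\in Y\cap Q_v$ of largest norm. Its neighbours $y+e_i\in Y$ lie outside $Q_v$, so $v+e_i\in V$ for at least $j$ values of $i$.

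We build a fan from any set $V\ni0$ with this property, by induction on $N+j$. If $N=0$ or $j=0$, take the single set $\N^{[d-j]}$. Otherwise choose $i$ with $e_i\in V$. The set $V\cap\{v_i\geq1\}$, translated by $-e_i$, has the property with parameters $(d,j,N-1)$. The set $V\cap\{v_i=0\}$ has it with parameters $(d-1,j-1,N)$. The union of the two resulting fans has $\binom{N-1+j}{j}+\binom{N+j-1}{j-1}=M$ members. Altogether we make $M-1$ choices of a coordinate.
\end{proof}

Now let $R=R_{d,f}$ with $f\geq1$, and suppose that the origin is protected. Let $Y$ be the set of sites that can be reached from the origin through protected sites by steps $e_{f+1},\dots,e_d$. A site $z\in Y$ with $\|z\|<t$ is a \emph{fork} if one of $z\pm e_1,\dots,z\pm e_f$ is protected. The hyperplane between $z$ and such a neighbour cuts $z+R$ into two disjoint copies of $R_{d,f-1}$. Thus at a fork the following event occurs:
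\begin{itemize}
\item[$G(z)$:] for one of the $2f$ possible cuts, the events $E_{d,f-1}(t-\|z\|)$ and $E_{d,f-1}(t-\|z\|-1)$ occur in the two halves of $z+R$.
\end{itemize}
If $z\in Y$ has $\|z\|<t$ and is not a fork, then $2f\leq r-1$, and $z$ has at least $(d-f)-(r-1-2f)\geq k+1$ neighbours $z+e_i$ in $Y$. In particular, if $t\geq1$ and either $r=2$ or $f=d$, then the origin is a fork.

\begin{lemma}\label{le:fork}
Let $f\geq1$ and $h\leq t$, and suppose that $N=\lfloor(h-\ell^d)/\ell\rfloor-d\geq0$. There is an event $H(h,\ell)$, depending only on $B_{h-1}$, which occurs whenever the origin is protected and no fork has norm less than $h$, and which satisfies
\[
\P(H(h,\ell))\leq(d\eta(\ell))^{\binom{N+k+1}{k+1}}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:fan} to $Y$ with $j=k+1$. Each apex tile contains a protected site of norm less than $h-\ell^d$, so it is bad by (a) and (c). Let $H(h,\ell)$ be the event that some fan has only bad apex tiles.
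\end{proof}

\section{Cubes}\label{se:cubes}

In this section we estimate $\eta(L)$, and use the estimate to control sites that lie off the axes of an orthant. Write $\exp_{(j)}$ for the inverse of $\log_{(j)}$, and let
\[
K_\eps=K_\eps(p)=\exp_{(r-1)}\big((\lambda+\eps)p^{-1/k}\big).
\]
Our starting point is the sharp threshold theorem \cite[Theorem 1 and Remark 1]{BBDM}.

\begin{theorem}\label{th:BBDM}
Let $0<\eps<\lambda$ and $L\to\infty$. Then $\eta(L)\to0$ uniformly over $p$ with $K_\eps(p)\leq L$, and $\eta(L)\to1$ uniformly over $p$ with $K_{-\eps}(p)\geq L$.
\end{theorem}

A \emph{$k$-slice} of a cube is a subset obtained by fixing $d-k$ of the coordinates. It is a \emph{$k$-face} if each of these is fixed at one of its two extreme values.

\begin{lemma}\label{le:double}
If a cube $Q$ of side $2L$ is bad, then one of the following holds.
\begin{enumerate}
\item At least $2^k+1$ of its $2^d$ subcubes of side $L$ are bad.
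\item $U(Q)$ is a $k$-face.
\item $U(Q)$ contains two disjoint $k$-slices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=[0,2L)^d$ and $U=U(Q)$. Each site of $U$ has at most $r-1$ neighbours in $Q\setminus U$. Let $S\subset\{0,1\}^d$ index the subcubes that meet $U$. These are bad, by (a).

Every member of $S$ has at least $k$ neighbours in $S$. Indeed, by symmetry we may consider the subcube $[0,L)^d$. Take a site $x$ of $U$ in it with $\|x\|$ maximal. At least $k$ of the sites $x+e_i$ are in $U$, and they lie in different adjacent subcubes.

A non-empty subset of the hypercube with minimum degree at least $k$ has at least $2^k$ elements, with equality only for a $k$-dimensional subcube. (Split it along a non-constant coordinate and use induction.) So if (i) fails, we may assume that $U\subset[0,2L)^k\times[0,L)^{d-k}$.

Choose $(x,y)\in U$, where $y\in[0,L)^{d-k}$, with $\|y\|$ maximal. Any site of $U$ in the slice $[0,2L)^k\times\{y\}$ has $r-1$ neighbours in $Q\setminus U$, in the directions $e_{k+1},\dots,e_d$. All its other neighbours in $Q$ must therefore be in $U$. It follows that $U$ contains the whole slice. If $y=0$ we have (ii). Otherwise $U$ also contains the slice obtained by decreasing a positive coordinate of $y$ by one, and we have (iii).
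\end{proof}

\begin{lemma}\label{le:eta}
For each $\eps>0$ there is $C=C(d,\eps)$ such that, for all $p$ and every power of two $L\geq K_\eps^C$,
\[
\eta(L)\leq2(2L)^dq^{L^k}.
\]
\end{lemma}

\begin{proof}
Put $\kappa=2^{2^d}$, $a=2^k+1$, $b=2^k+1/2$, $x(L)=\kappa\eta(L)$ and $y(L)=\kappa(2L)^dq^{L^k}$. A cube of side $2L$ has at most $(4L)^d$ $k$-slices, so Lemma \ref{le:double} gives
\[
x(2L)\leq x(L)^a+y(2L).
\]
Let $L_0$ be the least power of two that is at least $K_\eps^{C_1}$, where $C_1=C_1(d,\eps)$ is large. Since $K_\eps\geq e^\lambda$ and $K_\eps\geq cp^{-2}$, we may assume that $L_0$ exceeds any prescribed multiple of $p^{-2}$. Hence $(2y(L))^a\leq y(2L)$ for all $L\geq L_0$, and $\theta:=x(L_0)\leq4^{-a}$ by Theorem \ref{th:BBDM}. As $2^a\theta^{ab^j}\leq\theta^{b^{j+1}}$, induction on $j$ gives
\[
x(2^jL_0)\leq2\max\big\{y(2^jL_0),\,\theta^{b^j}\big\}.
\]
A bad cube contains an uninfected site, so $\theta\leq\kappa L_0^dq$, and hence $\log(1/q)\leq C\log L_0\cdot\log(1/\theta)$. Therefore $\theta^{b^j}\leq q^{(2^jL_0)^k}$ as soon as $(b/2^k)^j\geq CL_0^k\log L_0$. This holds when $2^j$ exceeds a fixed power of $L_0$.
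\end{proof}

When $r=d$, an empty axis of $\N^d$ protects the origin at a cost of $q$ per unit of time. The next lemma shows that a site off the axes is more expensive to protect.

\begin{lemma}\label{le:off}
Let $r=d$ and $p\geq p_0$. For all $t\geq t_0(d,p_0)$,
\[
\P\big(\tau_{\N^d}(e_1+e_2)>t\big)\leq q^{5t/4}.
\]
\end{lemma}

\begin{proof}
Use tiles of side $L$, where $L$ is a large fixed power of two. Call a bad tile $Q$ \emph{thin} if $U(Q)$ is an edge (a $1$-face) of $Q$, and \emph{thick} otherwise. By Lemmas \ref{le:double} and \ref{le:eta} we can choose $L$ so that, for all $p\geq p_0$,
\[
\P(Q\text{ is bad})\leq q^{8L/9},\qquad \P(Q\text{ is thick})\leq q^{4L/3},\qquad d2^{2d+1}\leq q^{-L/30}.
\]

Write $\tau=\tau_{\N^d}$ and suppose that $\tau(e_1+e_2)>t$. By (b) there is a path $x^0=e_1+e_2,x^1,\dots,x^t$ with steps in $\{e_1,\dots,e_d\}$ and $\tau(x^j)>t-j$. Let $\mathcal C$ be the chain formed by the first $N=\lfloor(t-L^d)/L\rfloor-d-2$ tiles that it visits. The sites of the path in these tiles have $\tau>L^d+2L$, so the tiles are bad. Since their indices have distinct norms, any tile is adjacent to at most two tiles of $\mathcal C$.

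We claim that all but at most $d$ of the thin tiles of $\mathcal C$ are adjacent to a bad tile outside $\mathcal C$. Let $Q\in\mathcal C$ be thin, with $U(Q)$ an edge in direction $i$, and let $x\in Q$ be on the path. Then $x\in U(Q)$. Each site of the edge has $r-1$ neighbours in $Q$ with $\tau\leq L^d$. Applying (b) repeatedly, starting from $x$, we find that all sites of the edge have $\tau>L^d+L$, and that all their neighbours in $\N^d\setminus Q$ have $\tau>L^d$. The tiles containing these neighbours are bad. They include:
\begin{itemize}
\item $Q+Le_i$;
\item $Q-Le_i$, if this lies in $\N^d$;
\item one of $Q\pm Le_{i'}$, where $i'\in\{1,2\}\setminus\{i\}$. (Here we use that $x_{i'}>0$.)
\end{itemize}
If $Q-Le_i\subset\N^d$, then one of these three tiles is outside $\mathcal C$. If not, then $Q+Le_i$ is outside $\mathcal C$ unless the chain takes its first step in direction $i$ from $Q$. This proves the claim.

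So if $\mathcal C$ has $a$ thick tiles, then at least $(N-a-d)/2$ further bad tiles are adjacent to it. There are at most $(d2^{2d+1})^N$ ways to choose the chain, its thick tiles and the further tiles. For each choice the probability is at most $q^u$, where
\[
u=\frac{4L}{3}a+\frac{8L}{9}\Big(N-a+\frac{N-a-d}{2}\Big)\geq\frac{4LN}{3}-dL.
\]
The total is at most $q^{13LN/10-dL}$, which is at most $q^{5t/4}$ for large $t$.
\end{proof}

\section{Cones}\label{se:cones}

Here we prove that $\rho(t)\leq e^{C(t+1)^{k-1}}q^{m(t)}$ for $p\geq p_0$. In the next section we shall also need to know that the outer layers of $B_t$ are responsible for part of this cost, so we prove a stronger statement.

Fix an integer $D\geq0$. When the time is $t$, define for any event $E$
\[
\Phi(E)=\Big(\E\big[\P(E\mid A\cap B_{t-D})^2\big]\Big)^{1/2},
\]
where $B_{t-D}=\emptyset$ if $t<D$. Then $\Phi$ is monotone and subadditive, and it is multiplicative over events that depend on disjoint sets of sites. Moreover,
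\begin{equation}\label{eq:Phi}
\Phi(E)^2\leq\P(E)\qquad\text{and}\qquad\Phi(W\text{ is empty})^2=q^{|W|+|W\setminus B_{t-D}|}.
\end{equation}
Let $\phi_{d,f}(t)=\Phi(E_{d,f}(t))$, and let
\[
\nu_{d,f}(t)=\mu_{d,f}(t)+\tfrac1{12}\big(\mu_{d,f}(t)-\mu_{d,f}(t-D)\big).
\]
Note that $\nu$ also satisfies \eqref{eq:mu}. Every subcone with apex $z$ that we use below satisfies $\|y\|=\|z\|+\|y-z\|$ for all its sites $y$. Hence $\Phi$ takes the value $\phi_{d',f'}(t-\|z\|)$ on the copy of $E_{d',f'}(t-\|z\|)$ in that subcone.

\begin{proposition}\label{pr:cone}
Let $d\geq r$ and $p\geq p_0$. There is a constant $C$, independent of $D$, such that for all $0\leq f\leq d$ and $t\geq0$,
\[
\phi_{d,f}(t)^2\leq e^{C(t+1)^{k-1}}q^{\nu_{d,f}(t)}.
\]
\end{proposition}

Taking $D=0$ and $f=d$ gives
\begin{equation}\label{eq:rho}
\rho(t)\leq e^{C(t+1)^{k-1}}q^{m(t)}.
\end{equation}
The proof is by induction on the dimension. The delicate case is $d=r$, where we may lose only a constant factor in total. There we use Lemma \ref{le:off} to show that a protected path in an orthant seldom turns before its end, and Lemma \ref{le:fork} to show that a fork usually occurs near the origin.

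\begin{proof}
Put $\psi_{d,f}(t)=\phi_{d,f}(t)q^{-\nu_{d,f}(t)/2}$. By \eqref{eq:Phi}, $\psi_{d,f}(0)\leq1$.

\emph{Step 1: $\psi_{r-1,f}(t)\leq C$.} We use a double count from \cite{BHSU,BSU}. In dimension $r-1$, a protected site of norm $i<t$ has at least $r-1+f-i$ neighbours of norm $i+1$ in the cone, so at least $f-i$ of them are protected. A site of norm $i+1$ has at most $i+1$ neighbours of norm $i$. Hence, if the origin is protected, there are at least $\binom fi$ protected sites of norm $i$ for each $i\leq t$. So one of a bounded number of sets, each with exactly $\binom fi$ sites of norm $i$ for $i\leq\min\{t,f\}$, is empty. Since $\mu_{r-1,f}(t)=\sum_{i\leq t}\binom fi$, the bound follows from \eqref{eq:Phi}.

\emph{Step 2: $\psi_{r,0}(t)\leq C$.} Write $\nu=\nu_{r,0}(t)=t+1+\frac1{12}\min\{D,t+1\}$, and let $s_0$ be a large constant. If the origin is protected, then there is a path $0=x^0,\dots,x^t$ of protected sites with steps in $\{e_1,\dots,e_r\}$.

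Only boundedly many such paths stay on an axis for all $j\leq t-s_0$. By \eqref{eq:Phi}, the event that a given one is empty has $\Phi^2\leq q^\nu$.

For any other path, the first site off the axes is $x^{t-s}=(t-s-1)e_i+e_{i'}$, for some $s\geq s_0$ and $i\neq i'$. The sites $x^j$ with $j<t-s-2$ form an empty segment, which omits $s+3$ sites of the path. The segment is disjoint from the orthant $(t-s-2)e_i+\N^r$, in which a copy of the event in Lemma \ref{le:off} occurs with time $s$. For given $s,i,i'$, the intersection of these two events has
\[
\Phi^2\leq q^{\nu-\frac{13}{12}(s+3)}q^{5s/4}\leq q^{\nu+s/12}.
\]
Taking square roots and summing over $s,i,i'$ completes this step.

\emph{Step 3: $\psi_{r,f}(t)\leq C$ for $f\geq1$.} We use induction on $f$, and write $R=R_{r,f}$ and $\nu=\nu_{r,f}$. For $\|z\|=t$ define $G(z)$ to be the event $\{z\notin A\}$. By the induction hypothesis and \eqref{eq:mu},
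\[
\Phi(G(z))\leq Cq^{\nu(t-\|z\|)/2}.
\]
Let $E_h$ be the part of $E_{r,f}(t)$ on which the least norm of a fork is $h$, where $h=t$ if there is no fork. On $E_h$ there is a site $z\in Y$ of norm $h$ for which $G(z)$ occurs. We bound $\Phi(E_h)$ in two ways.

First, let $0=z^0,\dots,z^h=z$ be a path in $Y$, with $z^{j+1}=z^j+e_{i_j}$. The sets $(z^j+R)\cap\{y_{i_j}=z^j_{i_j}\}$, for $j<h$, are copies of $R_{r-1,f}$ with protected apexes. They are disjoint from each other and from $z+R$. Summing over paths, and using Step 1 and \eqref{eq:mu}, we get
\[
\Phi(E_h)\leq C^{h+1}q^{\nu(t)/2}.
\]

Second, use Lemma \ref{le:eta} to fix $L$ with $r\eta(L)\leq q$ for all $p\geq p_0$. For large $h$, Lemma \ref{le:fork} shows that $E_h$ implies $H(h,L)$. This event has probability at most $q^{ch^2}$ and does not depend on $z+R$. Since $\nu(t)-\nu(t-h)\leq2^{f+1}h$, we obtain
\[
\Phi(E_h)\leq C(h+1)^rq^{ch^2/2}q^{\nu(t-h)/2}\leq2^{-h}q^{\nu(t)/2}
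\]
for all $h\geq h_0$, where $h_0$ is a constant. Use the first bound for $h<h_0$ and the second for $h\geq h_0$, and sum.

\emph{Step 4: $d>r$.} Let $t\geq1$ and suppose that the origin is protected. Either it is a fork, or $e_i$ is protected for some $i>f$. In the second case, the cone splits into a copy of $R_{d,f}$ with apex $e_i$ and a copy of $R_{d-1,f}$ with apex $0$. By \eqref{eq:mu},
\[
\psi_{d,f}(t)\leq2d\,\psi_{d,f-1}(t)\psi_{d,f-1}(t-1)+d\,\psi_{d,f}(t-1)\psi_{d-1,f}(t),
\]
where the first term is absent if $f=0$ and the second if $f=d$. By induction on $d$ and then on $f$, there is a constant $C_1$ with
\[
\psi_{d,f}(t)\leq e^{C_1(t+1)^{k-1}}+e^{C_1(t+1)^{k-2}}\psi_{d,f}(t-1).
\]
As $k\geq2$, we have $(t+1)^{k-1}-t^{k-1}\geq(t+1)^{k-2}$. Induction on $t$ now gives $\psi_{d,f}(t)\leq e^{(C_1+1)(t+1)^{k-1}}$.
\end{proof}

For fixed $p$, the correction in \eqref{eq:rho} is of the right order.

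\begin{proposition}\label{pr:lower}
If $r<d$ and $t\geq t_0(d)$, then $\rho(t)\geq q^{m(t)}(1+pq^{k-1})^{ct^{k-1}}$.
\end{proposition}

\begin{proof}
Choose a set $J$ of at least $ct^{k-1}$ sites of norm $t$, at pairwise distances at least $3$, whose first $k$ coordinates are positive and whose other coordinates are zero. Suppose that $W_t\setminus J$ is empty, and that for each $x\in J$ either $x\notin A$ or the set $\{x-e_i-e_d:i\leq k\}$ is empty. These $k$-element sets are disjoint from each other and from $W_t$, so this event has probability $q^{m(t)-|J|}(q+pq^k)^{|J|}$.

A site $y\in W_{t-1}$ has at most one neighbour in $J$, and if that neighbour is in $A$ then $y-e_d$ is not. So $y$ has at most $r-1$ neighbours in $A$. Hence $W_{t-1}$ is uninfected at time $1$, and the origin is uninfected at time $t$.
\end{proof}

\section{One step in time}\label{se:step}

The following estimate is the source of two-point concentration.

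\begin{theorem}\label{th:ratio}
Let $r<d$ and $p\geq p_0$. For all $t\geq t_0(d,p_0)$,
\[
\rho(t+1)\leq e^{-ct^{k-1}}\rho(t).
\]
\end{theorem}

We interpolate between the two events by letting a random set of sites take the first step early. Proposition \ref{pr:cone} will show that many sites near the boundary of $B_t$ are pivotal. A local modification in the style of \cite{AG} then turns each of them into a site at which the early step is pivotal.

We need one standard inequality. If an event $E$ depends on finitely many sites and is preserved by removing sites from $A$, then
\begin{equation}\label{eq:iso}
\sum_x\P\big(A\in E,\ A\cup\{x\}\notin E\big)\geq\frac{\P(E)\log\P(E)}{\log q}.
\end{equation}
Indeed, the left-hand side is $q\frac{d}{dq}\P(E)$ by Russo's formula, and $\log\P(E)/\log q$ is non-increasing in $q$ by \cite[Theorem 2.38]{Gri}.

\begin{proof}[Proof of Theorem \ref{th:ratio}]
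Let $\xi$ contain each site with probability $\theta\in[0,1/2]$, independently of each other and of $A$. Put $A^\xi=A\cup(A_1\cap\xi)$. Let $F$ be the event that the process started from $A^\xi$ leaves the origin uninfected at time $t$. This event depends only on $A\cap B_{t+1}$ and $\xi\cap B_t$, and it is preserved by shrinking $A$ or $\xi$. Since $A\subset A^\xi\subset A_1$,
\[
E_{d,d}(t+1)\subset F\subset E_{d,d}(t).
\]
It therefore suffices to show that, for $0<\theta\leq1/2$,
\begin{equation}\label{eq:deriv}
-\frac{d}{d\theta}\P(F)\geq ct^{k-1}\P(F).
\end{equation}

Let $Z=\P(F\mid\xi,\,A\cap B_{t-D})$. Then $Z\leq\P(E_{d,d}(t)\mid A\cap B_{t-D})$, and $\E Z\geq q^{m(t+1)}$ by \eqref{eq:trivial}. So Proposition \ref{pr:cone} gives
\[
\frac{\E Z^2}{\E Z}\leq e^{C(t+1)^{k-1}}q^{\frac1{12}(m(t)-m(t-D))-(m(t+1)-m(t))}\leq q^{t^{k-1}},
\]
if $D$ is a large enough constant and $t\geq2D$. Fix such a $D$. By Jensen's inequality, $\E[Z\log Z]\leq\E Z\cdot\log(\E Z^2/\E Z)$. Applying \eqref{eq:iso} conditionally on $\xi$ and $A\cap B_{t-D}$, we obtain
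\begin{equation}\label{eq:piv}
\sum_{t-D<\|x\|\leq t+1}\P\big((A,\xi)\in F,\ (A\cup\{x\},\xi)\notin F\big)\geq\frac{\E[Z\log Z]}{\log q}\geq t^{k-1}\P(F).
\end{equation}

Let $(A,\xi)$ and $x$ be as on the left of \eqref{eq:piv}, and put $\Lambda=x+B_{D+1}$. We claim that there are $A'\supset A$ and $\xi'\subset\xi$, agreeing with $A$ and $\xi$ outside $\Lambda$, and a site $y\in\Lambda$, such that
\begin{equation}\label{eq:xipiv}
(A',\xi')\in F\qquad\text{and}\qquad(A',\xi'\cup\{y\})\notin F.
\end{equation}
By symmetry assume that $x\in\N^d$. List the sites of $(x+\N^d)\cap B_{t+1}$ as $y_1,\dots,y_u=x$, in non-increasing order of norm. They all lie in $x+B_D$. Put $A^{(j)}=A\cup\{y_1,\dots,y_j\}$ and $\zeta=\xi\setminus\Lambda$. Then $(A^{(0)},\zeta)\in F$ and $(A^{(u)},\xi)\notin F$. No site of $\zeta$ is adjacent to any $y_j$, so
\[
(A^{(j)})^\zeta=A^\zeta\cup\{y_1,\dots,y_j\}.
\]
If $(A^{(u)},\zeta)\in F$, take $A'=A^{(u)}$, and add the sites of $\xi\cap\Lambda$ to $\zeta$ one at a time until $F$ fails. This gives \eqref{eq:xipiv}. Otherwise let $j$ be least with $(A^{(j)},\zeta)\notin F$. Then $y_j\in B_t$, because sites outside $B_t$ cannot influence the origin by time $t$. So the $d\geq r$ sites $y_j+e_i$ all belong to $A^{(j-1)}$, and
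\[
(A^{(j-1)})^{\zeta\cup\{y_j\}}=(A^{(j)})^\zeta.
\]
Thus \eqref{eq:xipiv} holds with $A'=A^{(j-1)}$, $\xi'=\zeta$ and $y=y_j$. This proves the claim.

Regard the configurations as living on the finite set $B_{t+D+2}$. Since $\theta\leq1/2$, the probability of $(A',\xi')$ is at least $p_0^{|\Lambda|}$ times that of $(A,\xi)$. Each triple $(A',\xi',y)$ arises from at most $|\Lambda|4^{|\Lambda|}$ triples $(A,\xi,x)$. So \eqref{eq:piv} implies that
\[
\sum_y\P\big((A,\xi)\in F,\ (A,\xi\cup\{y\})\notin F\big)\geq ct^{k-1}\P(F),
\]
and \eqref{eq:deriv} follows from Russo's formula.
\end{proof}

\section{Proofs of the main theorems}\label{se:main}

We return to the torus. For $t\leq n/5$, each site is uninfected at time $t$ with probability $\rho(t)$, and these events are independent for sites at distance more than $2t$. Hence
\begin{equation}\label{eq:torus}
\P(T>t)\leq n^d\rho(t)\qquad\text{and}\qquad\P(T\leq t)\leq\exp\Big(-\Big\lfloor\frac{n}{2t+1}\Big\rfloor^d\rho(t)\Big).
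\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Harris's inequality and the bound $\rho(t)\leq1-p_0$,
\[
\P(T\leq t)\geq(1-\rho(t))^{n^d}\geq\exp(-n^d\rho(t)/p_0).
\]
So the lower bound follows from \eqref{eq:rho}.

If $T\leq t$, then no translate of $W_t$ is empty. The expected number of empty translates is $\alpha=n^dq^{m(t)}$. Since $W_t$ is connected, a translate $W_t+v$ that meets $W_t$ has at least $\|v\|_\infty$ sites outside it. So the expected number of ordered pairs of intersecting empty translates, equal pairs included, is
\[
\Delta\leq\alpha\sum_{v\in\Z^d}q^{\|v\|_\infty}\leq C\alpha.
\]
By Janson's inequality \cite[Theorem 2.18]{JLR}, the probability that no translate is empty is at most $\exp(-\alpha^2/2\Delta)\leq e^{-c\alpha}$.
\end{proof}

We can now justify the claim that \eqref{eq:BSU} fails for larger $t$ when $r<d$. Take $t=\lceil C(\log n/\log\log n)^{1/k}\rceil$ and $\omega=\log n$, and let $q=(n^{-d}/\omega)^{1/m(t)}$. Then $q\to0$, and $q\geq t^{-1/2}$ if $C$ is large. Proposition \ref{pr:lower} gives $n^d\rho(t)\geq e^{c\sqrt t}/\log n$, so $\P(T\leq t)\to0$ by \eqref{eq:torus}.

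\begin{proof}[Proof of Theorem \ref{th:conc}]
Note that $t_*=O(\log n)$, and fix $j\geq1$. Theorem \ref{th:main} gives $\P(T\leq t_*-j)\leq\exp(-cq^{-(j-1)})$. Also $m(t_*+j)-m(t_*)\geq cj(t_*+j+1)^{k-1}$, so \eqref{eq:rho} and \eqref{eq:torus} give $\P(T>t_*+j)\leq e^{-cj}$ when $j$ is large. This proves (i).

In (iii), for each fixed $j$ the quantities $n^dq^{m(t_*\pm j)}$ are bounded away from $0$ and $\infty$. By Theorem \ref{th:main}, both $\P(T\leq t_*-j)$ and $\P(T>t_*+j)$ are bounded away from $0$, which proves (iii).

For (ii), suppose first that $q\to0$, and let $t$ be as in the statement. By \eqref{eq:rho},
\[
n^d\rho(t+1)\leq e^{C(t+2)^{k-1}}q^{(m(t+1)-m(t))/2}\to0.
\]
If $t\geq1$, then $n^dq^{m(t-1)}>q^{-1/2}\to\infty$. So $T\in\{t,t+1\}$ with high probability, by \eqref{eq:torus} and Theorem \ref{th:main}.

Next suppose that $r<d$ and that $q$ is bounded away from $0$. Let $t$ be least such that $n^d\rho(t)\leq(t+1)^{d+1}$. Then $t=O(\log n)$ by \eqref{eq:rho}, and $t\to\infty$ by \eqref{eq:trivial}. By \eqref{eq:torus} and Theorem \ref{th:ratio},
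\[
\P(T\leq t-1)\leq e^{-ct}\to0\qquad\text{and}\qquad\P(T>t+1)\leq(t+1)^{d+1}e^{-ct^{k-1}}\to0.
\]
For general $q$, choose $t$ to maximize $\P(T\in\{t,t+1\})$. Every subsequence has a further subsequence covered by one of the two cases above, so this probability tends to $1$.
\end{proof}

For Theorem \ref{th:asym} we need to estimate $\rho(t)$ as $p\to0$. If $r\geq3$, then
\begin{equation}\label{eq:tower}
K_\eps^C=o(K_{\eps'})\quad\text{for every fixed $C$ and $-\lambda<\eps<\eps'$},
\end{equation}
so the exponent in Lemma \ref{le:eta} is harmless. For $r=2$ it is not, and we use three standard properties of the two-neighbour process \cite{AL}:
\begin{itemize}
\item the set eventually infected in a box is a union of good boxes;
\item a good box with longest side at least $a\geq2$ contains a good box with longest side in $[a/2,a]$;
\item a good box with longest side $a$ contains at least $a/2$ sites of $A$.
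\end{itemize}
When $r=2$ we write
\[
K=\exp(\lambda p^{-1/k})\qquad\text{and}\qquad\ell=\lceil p^{-3}\rceil=K^{o(1)}.
\]
Let $\Gamma$ be the event that a given cube of side $\ell$ contains a good box with longest side at least $\ell/2$. The next lemma is a familiar consequence of Theorem \ref{th:BBDM}.

\begin{lemma}\label{le:seed}
If $r=2$ and $p\to0$, then $\P(\Gamma)=K^{-d+o(1)}$ and $1-\eta(\ell)\geq K^{-d-o(1)}$.
\end{lemma}

\begin{proof}
In a cube of side at most $K^2$, with high probability every axis-parallel segment of $\lceil\ell/2\rceil$ sites meets $A$. On this event, an infected box with a side of length at least $\ell/2$ grows to fill the cube, first in the other $d-1$ directions and then in the direction of that side. So $1-\eta(\ell)\geq\P(\Gamma)/2$ by Harris's inequality.

A cube of side $L=\lceil K^{1+\eps}\rceil$ is good with high probability, and then $\Gamma$ occurs in one of its subcubes of side $\ell$. So $L^d\P(\Gamma)\geq1/2$. A cube of side $L=\lfloor K^{1-\eps}\rfloor$ is bad with high probability, so with high probability $\Gamma$ occurs in none of $\lfloor L/\ell\rfloor^d$ disjoint subcubes. So $\lfloor L/\ell\rfloor^d\P(\Gamma)\to0$.
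\end{proof}

Still taking $r=2$, call a tile \emph{blocked} if one of its $(d-1)$-slices is empty. This has probability at most $d\ell q^{\ell^k}$. An unblocked tile next to a fully infected tile fills slice by slice, and so is fully infected at most $\ell^d$ steps later.

\begin{proposition}\label{pr:rate}
Let $t\to\infty$ and $p\to0$. Suppose that $\liminf p^{1/k}\log_{(r-1)}t$ is greater than $\lambda$ if $r\geq3$, and greater than $d\lambda$ if $r=2$. Then $\rho(t)\leq q^{(1-o(1))m(t)}$.
\end{proposition}

\begin{proof}
Let $\beta$ be the probability that, in the process on $[0,\ell)^k\times\N^{r-1}$, the tile $[0,\ell)^d$ is not fully infected at time $s$. We first choose $\ell,s=o(t)$ so that
\begin{equation}\label{eq:beta}
d\beta\leq q^{(1-o(1))\ell^k}.
\end{equation}
If $r\geq3$, let $\ell$ be a power of two of order $t^{1/2d}$, and let $s=\ell^d$. Then $\beta\leq\eta(\ell)$, and $d\eta(\ell)\leq q^{(1-o(1))\ell^k}$ by Lemma \ref{le:eta} and \eqref{eq:tower}. If $r=2$, take $\eps>0$ with $t\geq K^{d+2\eps}$, let $\ell=\lceil p^{-3}\rceil$, and put $J=\lceil K^{d+\eps}\rceil$ and $s=J\ell^d$. The region is a ray of tiles. If its first $J$ tiles include a good tile and no blocked tile, then the first tile is full by time $s$. By Lemma \ref{le:seed},
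\[
\beta\leq Jd\ell q^{\ell^k}+\exp(-K^{\eps-o(1)}).
\]
This gives \eqref{eq:beta}, because $\log J=O(1/p)$ and $p\ell^k\geq p^{-2}$, while $\ell=K^{o(1)}$.

We now show by induction on $f$ that, whenever $t'=(1-o(1))t$,
\begin{equation}\label{eq:rough}
\P(E_{d,f}(t'))\leq q^{(1-o(1))2^ft^k/k!}.
\end{equation}
For $f=0$, apply Lemma \ref{le:fan} to the set of protected sites, with $j=k$ and $N=\lfloor(t'-s)/\ell\rfloor-d$. The tiles indexed by the members of the fan form disjoint copies of $[0,\ell)^k\times\N^{r-1}$, and each apex tile contains a site uninfected at time $s$. So the probability is at most $(d\beta)^{\binom{N+k}{k}}$, and \eqref{eq:rough} follows from \eqref{eq:beta}.

For $f\geq1$, put $h=\lceil t/\log t\rceil$. Summing over the possible forks of norm less than $h$, and using Lemma \ref{le:fork}, we get
\[
\P(E_{d,f}(t'))\leq2dh^d\,\P(E_{d,f-1}(t'-h))^2+\P(H(h,\ell)).
\]
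If $r=2$, the last term can be omitted, because the origin is a fork. If $r\geq3$, it is at most $q^{ch^{k+1}/\ell}$, and $h^{k+1}/\ell\gg t^k$. Since $\log t=o(pt^k)$, this proves \eqref{eq:rough}. Now take $f=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asym}]
Let $t_1$ be the main term in \eqref{eq:formula}. Then $t_1\to\infty$ and $t_*\sim t_1$. By passing to subsequences, we may assume either that $p$ is bounded away from $0$ or that $p\to0$. In the first case the result follows from Theorem \ref{th:conc}(i).

In the second case $c(\log n)^{1/k}\leq t_1\leq(\log n)^2$. Fix $\eps>0$. For $t=\lfloor(1-\eps)t_1\rfloor$ we have $n^dq^{m(t)}\geq n^{c\eps}$, so $T>t$ with high probability by \eqref{eq:trivial} and \eqref{eq:torus}. The time $t=\lceil(1+\eps)t_1\rceil$ satisfies the hypothesis of Proposition \ref{pr:rate}; for $r=2$ this is because $\lambda^*/k=d\lambda$. Hence $n^d\rho(t)\to0$, and $T\leq t$ with high probability.
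\end{proof}

\section{Sparse initial sets}\label{se:sparse}

In this last section we prove Theorem \ref{th:sparse}. Its hypotheses force $p\to0$. Throughout, $\eps>0$ is small and fixed, and $n$ is large.

\begin{proof}[Proof of Theorem \ref{th:sparse} for $r\geq3$]
We have $\log n\leq K_\eps$ and $n\geq K_{3\eps}$. For $t=\lceil K_{2\eps}\rceil$, Proposition \ref{pr:rate} and \eqref{eq:tower} give $\rho(t)\leq e^{-pt}\leq n^{-2d}$. So $T\leq t$ with high probability.

For the lower bound, let $L$ be a power of two with $K_{-2\eps}\leq L<2K_{-2\eps}$, and divide $[0,3L)^d$ into $3^d$ tiles of side $L$. Apply Lemma \ref{le:eta} to the $(r-1)$-neighbour process in $d-1$ dimensions. For this process $K_\eps$ is a tower of smaller height, so it is $L^{o(1)}$. Hence, with high probability, every $(d-1)$-slice of every tile is good for the $(r-1)$-neighbour process.

On that event, if the central tile becomes fully infected, then so does the whole cube, one slice at a time. But the cube is bad with high probability, by Theorem \ref{th:BBDM}. So with high probability some site of the central tile is never infected in the process on the cube. By (c), this gives $L^d\rho(L)\geq1/2$. Since $n\geq L^3$, \eqref{eq:torus} shows that $T>L$ with high probability.
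\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sparse} for $r=2$]
Here $n\geq K^{1+4\eps}$ and $\log n\leq K^{dk+o(1)}$. Both values of $t$ used below are therefore at most $n^{1-\delta}$, for some fixed $\delta>0$.

\emph{Lower bound.} Let $t=\lfloor K^{1-\eps}(\log n)^{1/d}\rfloor$. By Harris's inequality and Lemma \ref{le:seed}, the probability that $\Gamma$ fails in every cube of side $\ell$ inside $[-t,t]^d$ is at least $(1-\P(\Gamma))^{(2t+1)^d}=n^{-o(1)}$. On this event, every good box in $[-t,t]^d$ has all sides at most $\ell$.

Suppose that the origin lies in a good box with all sides at most $\ell$. Then either there is a site of $A$ within distance $16d^2$ of the origin, or within distance $d\ell$ there is a box with sides at most $16d$ that contains at least $4d$ sites of $A$. This has probability $O(p+\ell^dp^{4d})=o(1)$. Another application of Harris's inequality gives $\rho(t)\geq n^{-o(1)}$. So $T>t$ with high probability, by \eqref{eq:torus}.

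\emph{Upper bound.} Let $t=\lceil K^{1+2\eps}(\log n)^{1/d}\rceil$. By (a) and \eqref{eq:torus}, it suffices to show that $\P(E_{d,0}(t))=o(n^{-d})$. Suppose that $E_{d,0}(t)$ occurs, and apply Lemma \ref{le:fan} to the protected sites, with $j=k$ and $N=\lfloor t/2\ell\rfloor-d$. We obtain $M=t^kK^{-o(1)}$ disjoint rays of tiles, none of whose apex tiles is fully infected at time $t/2$. Keep the first $J=\lfloor t/4\ell^d\rfloor$ tiles of each ray.

The probability that, for some fan, at least half of these shortened rays contain a blocked tile is at most
\[
(2d)^M\big(Jd\ell q^{\ell^k}\big)^{M/2}\leq e^{-M}.
\]
This is $o(n^{-d})$, since $(\log n)^{1/d}\leq K^{k+o(1)}$ implies that $M\geq K^{2\eps k-o(1)}\log n$.

If a shortened ray has no blocked tile, then none of its tiles is full at time $t/4$, for otherwise its apex tile would be full by time $t/2$. So it remains to consider the event that at least $MJ/2=t^dK^{-o(1)}$ tiles in $[0,t]^d$ are not full at time $t/4$.

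Group the tiles into cubic blocks of side $L=\ell\lceil K^{1+\eps}\rceil$. Call a block \emph{slow} if it contains a blocked tile or contains no good tile. Blocks are slow independently, and by Lemma \ref{le:seed} each is slow with probability at most $1/K$. A block that is not slow is full by time $\ell^d(1+dL/\ell)\leq t/4$. Therefore, among the $u=\Theta((t/L)^d)$ blocks meeting $[0,t]^d$, at least $b$ are slow, where $b=uK^{-o(1)}$. This has probability at most
\[
\binom ubK^{-b}\leq\Big(\frac{eu}{bK}\Big)^b\leq e^{-b}.
\]
Since $b\geq K^{d\eps-o(1)}\log n$, this is also $o(n^{-d})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Aizenman and G. Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Stat. Phys. \textbf{63} (1991), 817--835.

\bibitem{AL} M. Aizenman and J.L. Lebowitz, \emph{Metastability effects in bootstrap percolation}, J. Phys. A \textbf{21} (1988), 3801--3813.

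\bibitem{And} E.D. Andjel, \emph{Characteristic exponents for two-dimensional bootstrap percolation}, Ann. Probab. \textbf{21} (1993), 926--935.

\bibitem{AMS} E.D. Andjel, T.S. Mountford and R.H. Schonmann, \emph{Equivalence of exponential decay rates for bootstrap percolation like cellular automata}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{31} (1995), 13--25.

\bibitem{BBS} P. Balister, B. Bollob\'as and P. Smith, \emph{The time of bootstrap percolation in two dimensions}, Probab. Theory Related Fields \textbf{166} (2016), 321--364.

\bibitem{BBDM} J. Balogh, B. Bollob\'as, H. Duminil-Copin and R. Morris, \emph{The sharp threshold for bootstrap percolation in all dimensions}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2667--2701.

\bibitem{BBM} J. Balogh, B. Bollob\'as and R. Morris, \emph{Bootstrap percolation in three dimensions}, Ann. Probab. \textbf{37} (2009), 1329--1380.

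\bibitem{BHSU} B. Bollob\'as, C. Holmgren, P. Smith and A.J. Uzzell, \emph{The time of bootstrap percolation with dense initial sets}, Ann. Probab. \textbf{42} (2014), 1337--1373.

\bibitem{BSU} B. Bollob\'as, P. Smith and A.J. Uzzell, \emph{The time of bootstrap percolation with dense initial sets for all thresholds}, Random Structures Algorithms \textbf{47} (2015), 1--29.

\bibitem{CC} R. Cerf and E.N.M. Cirillo, \emph{Finite size scaling in three-dimensional bootstrap percolation}, Ann. Probab. \textbf{27} (1999), 1837--1850.

\bibitem{CM} R. Cerf and F. Manzo, \emph{The threshold regime of finite volume bootstrap percolation}, Stochastic Process. Appl. \textbf{101} (2002), 69--82.

\bibitem{CLR} J. Chalupa, P.L. Leath and G.R. Reich, \emph{Bootstrap percolation on a Bethe lattice}, J. Phys. C \textbf{12} (1979), L31--L35.

\bibitem{Gri} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

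\bibitem{Hol} A.E. Holroyd, \emph{Sharp metastability threshold for two-dimensional bootstrap percolation}, Probab. Theory Related Fields \textbf{125} (2003), 195--224.

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{Mou} T.S. Mountford, \emph{Rates for the probability of large cubes being non-internally spanned in modified bootstrap percolation}, Probab. Theory Related Fields \textbf{93} (1992), 159--167.

\bibitem{Sch} R.H. Schonmann, \emph{On the behavior of some cellular automata related to bootstrap percolation}, Ann. Probab. \textbf{20} (1992), 174--193.

\bibitem{Zhu} F. Zhu, \emph{The time of bootstrap percolation in high dimensions}, preprint (2025), arXiv:2505.11410.

\end{thebibliography}

\end{document}
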